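# Coherence for teleological categories by a diamond argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedges proved that teleological diagrams, the string diagrams of lenses and open games, form the free teleological category on a signature. We give a short, direct proof. A diagram is evaluated one node or cap at a time, in any order its wiring allows. Two competing steps either use disjoint wires, and commute, or use the same node from opposite sides, and are reconciled by the counit law. So all evaluations agree. The proof needs neither a normal form for diagrams nor the Joyal–Street theorem. Its only outside input is Mac Lane's coherence theorem.

## 1. Introduction

A teleological category has counits $X\otimes X^*\to I$ but need not have units, and only some of its morphisms have duals. In its diagrams, wires bend in one direction only, and only certain nodes may be reflected. Hedges's coherence theorem [1, §7] says that these diagrams form the free teleological category. It justifies the diagrammatic language of compositional game theory [2].

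**Previous work.** The only earlier proof I know is Hedges's. It has four stages:

1. Classify the shapes of edges, and list the six ways an edge can change when an isomorphism reflects one or both of its end nodes.
2. Use this list to cut and rebuild two isomorphic diagrams so that they differ by the reflection of a single subdiagram. This is the normal-form lemma.
3. Translate teleological diagrams into circuit diagrams over a larger signature, and compare the two notions of isomorphism.
4. Apply the Joyal–Street theorem [3, Theorem 2.3; 4, Theorem 3.12], followed by the counit law for the reflected subdiagram.

Later work proves related but different statements. Riley [5] shows that the optic construction freely adds counits to a symmetric monoidal category of dualisable morphisms. Boisseau [6] and Boisseau, Nester and Román [7] obtain graphical calculi for optics by embedding them in larger structures. These results do not identify Hedges's diagrams with the free teleological category on an arbitrary signature.

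**What is new.** The theorem is Hedges's, and the contribution here is the proof. We define evaluation in terms of the wiring alone, which does not record whether a node is reflected. Invariance under isomorphism is then automatic, and we never compare two drawings. What remains is independence of the order of evaluation. This is Lemma 2, which has two cases and replaces all four stages above.

We prove existence and uniqueness for arbitrary signatures and non-strict target categories. No result of [1] or [3] is used.

The general techniques are classical. Slicing a diagram into layers comes from Joyal and Street [3], and the language of firing comes from Petri nets [8]. The induction in Lemma 2 is Huet's proof [9] of Newman's lemma [10], with values carried along. Proving coherence by confluence goes back to Mac Lane [11].

## 2. Definitions and statement

We use Mac Lane's coherence theorem [11] in the following form. In a symmetric monoidal category, any two ways of ordering and bracketing the tensor product of a finite indexed family are related by a *canonical* natural isomorphism. All formal composites of associators, unitors, symmetries and their inverses that respect the indices are equal to it. We may therefore take tensor products indexed by finite sets and suppress canonical isomorphisms.

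### Teleological categories

A *teleological category* is a symmetric monoidal category $\mathcal C$ with the following data.

- A symmetric monoidal subcategory $\mathcal C_d$ containing all objects. Its morphisms are called *dualisable*.
- An involutive symmetric monoidal functor $(-)^*:\mathcal C_d^{\mathrm{op}}\to\mathcal C_d$. As in [1], $I^*=I$, $(X\otimes Y)^*=X^*\otimes Y^*$, and duals of canonical isomorphisms are canonical.
- *Counits* $\varepsilon_X:X\otimes X^*\to I$ such that, for all objects $X,Y$ and all dualisable $f:X\to Y$,

$$\varepsilon_{X^*}=\varepsilon_X\circ\sigma_{X^*,X},\tag{E1}$$

$$\varepsilon_{X\otimes Y}=(\varepsilon_X\otimes\varepsilon_Y)\circ(1\otimes\sigma_{Y,X^*}\otimes1),\qquad \varepsilon_I=1_I,\tag{E2}$$

$$\varepsilon_Y\circ(f\otimes1)=\varepsilon_X\circ(1\otimes f^*).\tag{E3}$$

Axiom (E2) says that the counit of a finite tensor product is the tensor product of the counits. Its clause $\varepsilon_I=1_I$ is not printed in [1], but holds in all the examples there. It costs no generality, because the conclusion of the theorem implies it (§5).

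A *teleological functor* is a strong symmetric monoidal functor $G$, with constraints $\psi_{X,Y}:GX\otimes GY\to G(X\otimes Y)$ and $\psi_0:I\to GI$, that satisfies two conditions.

- It restricts to a strong symmetric monoidal functor between the dualisable subcategories which commutes with duality. Thus $G(X^*)=(GX)^*$, $G(f^*)=(Gf)^*$, $\psi_{X,Y}^*=\psi_{X^*,Y^*}^{-1}$ and $\psi_0^*=\psi_0^{-1}$.
- It preserves counits: $G(\varepsilon_X)\circ\psi_{X,X^*}=\psi_0\circ\varepsilon_{GX}$.

A *teleological natural isomorphism*, a notion left implicit in [1], is a monoidal natural isomorphism $\theta$ with dualisable components such that $\theta_X^*=\theta_{X^*}^{-1}$.

### Signatures

A *signature* $\Sigma$ has object symbols $x$ and morphism symbols $f:U\to V$, some of the latter declared dualisable. Here $U,V$ are words in the *letters* $x$ and $x^*$. The star acts on words letter by letter, with $x^{**}=x$.

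A *valuation* $w:\Sigma\to\mathcal C$ chooses objects $w(x)$ and morphisms $w(f):w(U)\to w(V)$, with $w(f)$ dualisable whenever $f$ is. Here $w(x^*)=w(x)^*$, and $w$ of a word is the left-bracketed tensor product of the values of its letters. Note that $w(U^*)=w(U)^*$.

### Diagrams and their wirings

A diagram is a finite graph drawn in a strip, with time running from left to right and crossings allowed. Nodes are labelled by morphism symbols. Edges are directed and labelled by object symbols.

Call each end of an edge a *port*, and write $\bar p$ for the *partner* of $p$, the other end of its edge. A port on an edge labelled $x$ has *type* $x$ if the edge points away from it, and type $x^*$ otherwise. Partners thus have dual types. In a diagram $A:X\to Y$, the ports are arranged in ordered lists:

- the *inputs*, on the left boundary, whose types spell $X$;
- the *outputs*, on the right boundary, whose types spell $Y^*$;
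- at each node labelled $f:U\to V$, a *domain side* spelling $U^*$ and a *codomain side* spelling $V$.

The domain side is drawn on the left of the node and the codomain side on the right. A dualisable node may instead be drawn *reflected*, with the positions of its sides exchanged.

The diagram is *teleological* if time has no local minimum in the interior of an edge. An edge that sets off leftwards must then continue leftwards. This gives the one geometric fact we need:

> **(G)** The partner of an output is an input or a port on the right of a node. The partner of a port on the left of a node is an input or a port on the right of a strictly earlier node.

The *wiring* of a diagram consists of its labelled nodes, the lists of typed ports above, and the pairing $p\mapsto\bar p$. It forgets positions and reflections. Hedges's isomorphisms $A\cong_t B$ are exactly the isomorphisms of wirings. Indeed, his clauses for reflected and unreflected nodes both say that domain sides correspond in order and codomain sides correspond in order. His last clause says the same of inputs and of outputs.

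The category $\mathcal D=\mathcal D_t(\Sigma)$ has words as objects and isomorphism classes of teleological diagrams as morphisms. Its structure is as follows.

- The tensor product is juxtaposition. On wirings it is disjoint union.
- The composite $B\circ A$ is obtained by gluing, which creates no minima. For its wiring, delete the edges of $A$ that meet outputs, and identify the $i$th input of $B$ with the former partner of the $i$th output of $A$. By (G), that partner is not itself an output.
- A morphism is dualisable if it has a drawing in which all nodes are dualisable and no edge turns. Its dual is the mirror image. On wirings, this exchanges inputs and outputs.
- The counit $\varepsilon_X$ has no nodes, and joins the $i$th letter of $X$ to the $i$th letter of $X^*$.

These operations depend only on wirings. They make $\mathcal D$ a teleological category, because the two sides of each axiom join the same ports. For instance, both sides of (E3) for a diagram $A$ have the wiring of $A$ with its outputs appended to its inputs. The valuation $v:\Sigma\to\mathcal D$ sends $f$ to its unreflected one-node diagram.

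A teleological functor $G:\mathcal D\to\mathcal C$ *extends* $w$ if $G\circ v=w$. That is, $G(x)=w(x)$, and $G(v(f))=w(f)$ modulo the constraints of $G$.

> **Theorem (Hedges).** Every valuation $w:\Sigma\to\mathcal C$ in a teleological category extends to a teleological functor $F:\mathcal D\to\mathcal C$. For any other extension $G$, there is exactly one teleological natural isomorphism $\theta:F\to G$ with $\theta_x=1_{w(x)}$ for all object symbols $x$.

## 3. Evaluating a wiring

Fix $w$ and a teleological diagram $A:X\to Y$. For a port $p$, let $w(p)$ be the value of its type. For a set $P$ of ports, put
$$w(P)=\bigotimes_{p\in P}w(p),\qquad \bar P=\{\bar p:p\in P\}.$$

A *state* $(N,P)$ consists of a set $N$ of *pending* nodes and a set $P$ of *live* ports. Each live port must be an input or belong to a node that is not pending. Think of it as the start of a wire whose other end is still loose.

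There are three kinds of *move*. In the table, $\alpha$ is a pending node labelled $f:U\to V$, with domain side $S$ and codomain side $T$.

| Move | Consumes | Produces | Morphism $g$ |
|---|---|---|---|
| fire $\alpha$ forwards | $\bar S$ | $T$ | $w(f):w(U)\to w(V)$ |
| fire $\alpha$ backwards, if $f$ is dualisable | $\bar T$ | $S$ | $w(f)^*:w(V^*)\to w(U^*)$ |
| cap an edge $\{p,\bar p\}$ | $\{p,\bar p\}$ | $\varnothing$ | $\varepsilon_{w(p)}:w(p)\otimes w(\bar p)\to I$ |

A move is possible when all the ports it consumes are live. It replaces them by the ports it produces, and a fired node stops being pending. If the live set changes from $P$ to $P'$, the *value* of the move is
$$g\otimes1:w(P)\to w(P').$$
By (E1), the value of a cap does not depend on which end is called $p$.

A *run* is a sequence of consecutive moves, and its value is the composite of their values. A run is *maximal* if no further move is possible. It is *complete* if it goes from
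$$(\text{all nodes},\ \text{inputs})\qquad\text{to}\qquad(\varnothing,\ \text{partners of outputs}).$$
Using the orders on the two boundaries, the value of a complete run is a morphism $w(X)\to w(Y)$. Complete runs are maximal, since they leave no node to fire and outputs are never live.

*Example.* Let $f:x\to y$ and $h:y\to z$ be dualisable. The wiring of $\varepsilon_z\circ(hf\otimes1)$ is a path from one input, through $f$ and $h$, to the other input. A complete run works inwards from the two ends and caps the edge where they meet. Omitting $w$, the possible values are
$$\varepsilon_z\circ(hf\otimes1),\qquad\varepsilon_y\circ(f\otimes h^*),\qquad\varepsilon_x\circ(1\otimes f^*h^*).$$

**Lemma 1.** *Every teleological diagram $A$ has a complete run. In $\mathcal D$, it is a composite of permutations and morphisms $d\otimes1$, where $d$ is $v(f)$, $v(f)^*$ or the counit of a letter. If $A$ is dualisable, only dualisable one-node diagrams $d$ are needed.*

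*Proof.* Fire the nodes in time order, breaking ties arbitrarily. Fire reflected nodes backwards and the others forwards. By (G), the ports that a node needs have become live before its turn, and no other node consumes them.

Afterwards, the live ports are those inputs and right-hand ports whose partners are not on the left of a node. By (G), they include all partners of outputs. The others come in partner pairs, and capping these completes the run.

Now draw the moves one after another as layers $d\otimes1$, with permutations between them and one wire for each live port. Attach the final wires to their outputs. This joins every port to its partner, so the composite has the wiring of $A$. If $A$ is dualisable, start from a drawing with dualisable nodes and no turning edges. Then no caps occur. ∎

Write $r\sim r'$ if two runs have the same start, the same end and the same value.

**Lemma 2.** *Any two maximal runs $r,r'$ from the same state satisfy $r\sim r'$.*

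*Proof.* We first show that any two moves $m,m'$ from a state $(N,P)$ can be continued to runs $mt\sim m't'$. We may assume $m\ne m'$.

*Case 1: the moves do not fire the same node.* A live port $p$ can be consumed only by capping its edge, which requires $\bar p$ to be live, or by firing the node of $\bar p$, which requires that node to be pending. These requirements exclude each other. So $m$ and $m'$ consume disjoint sets of ports, and each remains possible after the other. Both orders reach the same state and have value $g\otimes g'\otimes1$. Hence $mm'\sim m'm$.

*Case 2: the moves fire one node $\alpha$, forwards and backwards.* In the notation of the table, $P=\bar S\sqcup\bar T\sqcup R$ for some $R$.

After the forward firing, the live set is $T\sqcup\bar T\sqcup R$. Continue by capping the edges at $T$. After the backward firing, it is $\bar S\sqcup S\sqcup R$. Continue by capping the edges at $S$. Both runs end at $(N\setminus\{\alpha\},R)$. By (E2), their values are
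$$\bigl(\varepsilon_{w(V)}\circ(w(f)\otimes1)\bigr)\otimes1_{w(R)}
\qquad\text{and}\qquad
\bigl(\varepsilon_{w(U)}\circ(1\otimes w(f)^*)\bigr)\otimes1_{w(R)}.$$
These are equal by (E3).

Every move decreases $(|N|,|P|)$ lexicographically. So maximal runs exist from every state, and we may induct on this pair. If no move is possible, both runs in the lemma are empty. Otherwise write them as $ms$ and $m's'$. Choose $mt\sim m't'$ as above, and a maximal run $u$ from their common end. By induction, $s\sim tu$ and $s'\sim t'u$. Therefore
$$ms\sim mtu\sim m't'u\sim m's'.\qquad∎$$

## 4. Proof of the theorem

Put $F(X)=w(X)$, and let $F(A)$ be the value of a complete run of $A$. Such a run exists by Lemma 1, and the choice does not matter by Lemma 2. Runs and their values refer only to the wiring, so $F$ is well defined on isomorphism classes.

**$F$ is a symmetric monoidal functor.** Take the canonical isomorphisms $\varphi_{X,Y}:w(X)\otimes w(Y)\to w(XY)$ and $1_I$ as constraints. They satisfy the coherence axioms by Mac Lane's theorem.

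For a permutation diagram, the empty run is complete. So $F$ preserves identities and symmetries.

A complete run of $A$ followed by one of $B$ is a complete run of $A\otimes B$. Its value is $(1\otimes FB)\circ(FA\otimes1)=FA\otimes FB$.

If $A$ and $B$ are composable, the same sequence is a complete run of $B\circ A$. Indeed, the run of $A$ uses no edge that meets an output, and it leaves live exactly the ports identified with the inputs of $B$. The value is $FB\circ FA$.

**$F$ extends $w$ and is teleological.** A single firing gives $F(v(f))=w(f)$ and, for dualisable $f$, $F(v(f)^*)=w(f)^*$. A complete run of $\varepsilon_X$ caps each edge, so $F(\varepsilon_X)=\varepsilon_{w(X)}$ by (E2).

We have $F(X^*)=(FX)^*$. The constraints are canonical, so they are dualisable and compatible with duality. Finally, consider the property "$FA$ is dualisable and $F(A^*)=(FA)^*$". It holds for permutations and dualisable one-node diagrams, and is preserved by $\circ$ and $\otimes$. By Lemma 1, it holds for every dualisable $A$.

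**Uniqueness.** Let $(G,\psi)$ be another extension. Then $G(a)=w(a)$ for every letter $a$. A teleological natural isomorphism $\theta:F\to G$ with $\theta_x=1$ also has $\theta_{x^*}=1$. Being monoidal means that
$$\theta_I=\psi_0,\qquad\theta_{XY}\circ\varphi_{X,Y}=\psi_{X,Y}\circ(\theta_X\otimes\theta_Y).\tag{1}$$
So the only candidate for $\theta_{a_1\cdots a_n}$ is the iterated constraint
$$G(a_1)\otimes\cdots\otimes G(a_n)\longrightarrow G(a_1\cdots a_n).$$
This candidate satisfies (1) by the associativity and unit axioms for $\psi$. It is invertible and dualisable, with $\theta_X^*=\theta_{X^*}^{-1}$, because the constraints have these properties.

It remains to check naturality, $G(A)\circ\theta_X=\theta_Y\circ F(A)$. This equation is preserved by $\circ$ and, by (1), by $\otimes$. It holds

- for permutations, because both functors are symmetric;
- for $v(f)$, because both extend $w$;
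- for $v(f)^*$, by dualising the equation for $v(f)$;
- for counits of letters, because both preserve counits.

By Lemma 1, it holds for every $A$. ∎

## 5. Remarks

**The clause $\varepsilon_I=1_I$ is necessary.** Suppose that $\mathcal C$ satisfies the other axioms and that some teleological functor $G:\mathcal D\to\mathcal C$ exists. The counit of the empty word is an identity, so $\varepsilon_{GI}$ is invertible. Applying (E3) to $\psi_0$ shows that $\varepsilon_I$ is invertible. Applying (E3) to the unitor, and then the binary clause of (E2), gives the equation of scalars
$$\varepsilon_I=\varepsilon_{I\otimes I}=\varepsilon_I\circ\varepsilon_I.$$
Hence $\varepsilon_I=1_I$. Our proof therefore covers every category for which the conclusion printed in [1] is true.

The clause does not follow from the other axioms. Take sets and relations, with cartesian product as tensor and converse as duality, and let every counit be the empty relation.

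**The condition $\theta_x=1$ is necessary.** It is the usual meaning of "unique up to unique isomorphism" for extensions of a fixed valuation. To see that it is needed, take relations with their usual counits, one object symbol $x$, no morphism symbols, and a two-element set $w(x)$. Swapping its elements induces a non-identity teleological automorphism of $F$.

**The Joyal–Street theorem comes from the same argument.** Delete stars, caps and backward firings from §§3–4. Case 2 of Lemma 2 disappears. What remains proves that circuit diagrams up to isomorphism form the free symmetric monoidal category, which is the form of the Joyal–Street theorem assumed in [1].
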